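\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BR}{\mathbb{R}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rK}{\mathrm{K}}\newcommand{\rh}{\mathrm{h}}\newcommand{\rt}{\mathrm{t}}
\newcommand{\rd}{\mathrm{d}}\newcommand{\ac}{\mathrm{ac}}\newcommand{\sing}{\mathrm{sing}}
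\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hsum}{\sideset{}{^\oplus}{\sum}}
\newcommand{\hboxtimes}{\mathbin{\hat{\boxtimes}}}

\title{Branching Laws and Intertwining Operators for\\
Holomorphic Discrete Series Representations\\ under Arbitrary Reductive Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive Lie group of Hermitian type and $G_1$ a connected reductive subgroup, which need be
neither symmetric nor holomorphically embedded. For every holomorphic discrete series representation $\cH$ of
$G$ we determine $\cH|_{G_1}$, including its continuous spectrum and all multiplicities. We also determine the
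dimension of the space of symmetry breaking operators from the smooth vectors of $\cH$ to every irreducible
admissible representation of $G_1$, unitary or not. We construct such operators by convergent integrals, and prove
that they approximate every homomorphism of the underlying Harish-Chandra modules. The proofs rest on an
explicit polynomial on the bounded symmetric domain which decays exponentially along a totally real subgroup.
\end{abstract}

\noindent\textit{Key words:} branching laws; holomorphic discrete series representations; symmetry breaking
operators; automatic continuity; totally real submanifolds

\noindent\textit{2020 Mathematics Subject Classification:} 22E45; 43A85; 32M15; 17C30

\tableofcontents

\section{Introduction}

In this paper we find the branching law of a holomorphic discrete series representation of a Lie group $G$ under
an arbitrary reductive subgroup $G_1$, and construct its intertwining operators with admissible representations of
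$G_1$.

Kobayashi \cite{K1} divides the study of a restriction $\pi|_{G_1}$ into three stages: its qualitative behavior
(Stage~A), its decomposition (Stage~B), and the construction of the intertwining operators (Stage~C). For
Stage~A there are now general criteria; see Kitagawa \cite{Ki2}. When $\pi$ is a holomorphic discrete series
representation, Stages~B and~C have been studied mainly for two kinds of subgroups, distinguished by the
position of $G_1/K_1$ in the complex manifold $G/K$. If $G_1/K_1$ is a complex submanifold, the restriction is
discrete, and its branching law is due to Martens \cite{Ma}, Jakobsen--Vergne \cite{JV} and Kobayashi \cite{K2}.
Intertwining operators in this case are studied by Kobayashi--Pevzner \cite{KP}, Nakahama \cite{N1,N2,N3} and
{\O}rsted--Vargas \cite{OV2}, among others. If $G_1/K_1$ is a real form of $G/K$, the restriction is the space of
$L^2$-sections of a vector bundle on $G_1/K_1$, by Repka \cite{R}, Howe \cite{Ho}, \'Olafsson--{\O}rsted
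\cite{OO} and Vargas \cite{V}. For this case see also the Plancherel formulas of Neretin \cite{Ne} and Zhang
\cite{Z}, and the algebraic results of Kitagawa \cite{Ki1}. Every symmetric subgroup of a simple group is of one of
these two kinds. A general reductive subgroup is of neither kind, since $G_1/K_1$ may lie obliquely to the complex
structure. Examples are the irreducible $\mathrm{SL}(2,\BR)$ in $\mathrm{Sp}(2,\BR)$, and
$\mathrm{SO}_0(p,q)\times\mathrm{Sp}(n,\BR)$ in $\mathrm{Sp}(n(p+q),\BR)$ with $p>q>0$.

Let us fix the notation. We realize $G/K$ as a bounded symmetric domain $D\subset\fp^+$. For an irreducible
unitary representation $(\tau,V)$ of $K$, the group $G$ acts on the space $\cO_\tau(D,V)$ of $V$-valued holomorphic
functions by a representation $\hat\tau$. The square integrable elements, if there are any besides $0$, form the
holomorphic discrete series representation $\cH_\tau(D,V)$. Let $G_1$ be connected and stable under the Cartan
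involution. Up to conjugacy this includes all connected semisimple subgroups and the identity components of all
reductive algebraic subgroups \cite{Mo}. Put $X:=G_1.0\simeq G_1/K_1$. We write $\fp_1^+\subset\fp^+$ for the
\emph{complex span} of the tangent space of $X$ at $0$, and $\fp_2^+$ for its orthogonal complement. Up to covering,
$G_1$ is a product $G_\rh\times G_\rt$, where $D_\rh:=G_\rh.0\subset\fp_\rh^+$ is a complex submanifold and
$X_\rt:=G_\rt.0$ is a totally real submanifold, that is, its tangent spaces contain no complex line
(Lemma~\ref{structure}).

Our first result is the branching law (Theorem~\ref{mainU})
\begin{gather}\label{intro1}
\cH_\tau(D,V)|_{G_1}\simeq\hsum_{W_\rh\boxtimes W_\rt\subset\cP(\fp_2^+)\otimes V}
\cH(D_\rh,W_\rh)\hboxtimes L^2(X_\rt,W_\rt).
\end{gather}
Here $\cP(\fp_2^+)$ is the space of polynomials on $\fp_2^+$, and the sum runs over the irreducible
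$K_1$-summands, with multiplicity. The first factor is a holomorphic discrete series representation of $G_\rh$, and the second is the space of $L^2$-sections of the bundle with fiber $W_\rt$. The two known cases are $X_\rt=\{0\}$, and $D_\rh=\{0\}$ with $\fp_2^+=\{0\}$. Beyond the discrete
series, as long as $\cH_\tau(D,V)$ contains all polynomials, the right-hand side is still exactly the part
of the restriction which is absolutely continuous with respect to the Plancherel measure of $G_\rt$.

Our second result concerns smooth vectors. Suppose $G$ is semisimple with finite center and $G_1$ is closed. For
\emph{every} irreducible Casselman--Wallach representation $\sigma$ of $G_1$ we prove (Theorem~\ref{mainS},
Corollary~\ref{finite_center})
\begin{gather}\label{intro2}
\dim\Hom_{G_1}\big(\cH_\tau(D,V)^\infty,\sigma\big)
=\dim\Hom_{K_1}\big(\cP(\fp_2^+)\otimes V,\ \sigma_{K_1}^{\fp_\rh^+}\big)\in\BZ_{\ge0}\cup\{\infty\},
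\end{gather}
where $\sigma_{K_1}^{\fp^+_\rh}$ is the space of $K_1$-finite vectors annihilated by $\fp_\rh^+$. Moreover, a
homomorphism between the underlying $(\fg_1,K_1)$-modules agrees with a continuous operator on any given finite
set of vectors. Hence it is automatically continuous when \eqref{intro2} is finite. Automatic continuity is usually
considered when $(G\times G_1)/\Delta G_1$ is real spherical (see \cite{FO}); we make no such assumption.

The essential case is $G_1=G_\rt$. Following \cite{JV,OV1}, we expand a holomorphic function in the directions
normal to $X$, and following \cite{OO} we take the polar decomposition of the resulting maps. The difficulty is to
show that the normal derivatives are independent of each other globally along $X$. For a real form, $X$ is an open
subset of a real vector space, no normal derivatives occur, and one can use the Weierstrass theorem. In general $X$ is curved
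and noncompact. We introduce a polynomial $\Theta$ on $\fp^+$, a determinant of the vector fields of
$\fg_1$, which satisfies $\Theta(0)=1$ and decays exponentially along all $G_1$-orbits
(Proposition~\ref{decay}). It is used in two ways. First, for large $N$ it makes the Poincar\'e-type integral
\begin{gather*}
\cF_\rK w=\int_{G_1/K_1}\hat\tau(g)\big(\Theta^N\,\rK(\sigma(g)^{-1}w)\big)\,\rd g
\end{gather*}
converge, for any $\tau$, any admissible $\sigma$, and any $K_1$-homomorphism $\rK$ from $\sigma$ to
polynomials of bounded degree. This gives embedding operators into $\cO_\tau(D,V)$, with no analytic continuation.
Second, $\Theta$ yields a holomorphic function whose powers form an approximate identity on the whole of $X$.
This is a global version of the Gaussian kernels used for approximation on totally real submanifolds
\cite{BT}, and it proves the independence (Proposition~\ref{key}). As a consequence the operators $\cF_\rK$ realize
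arbitrary normal derivatives up to any finite order (Theorem~\ref{embedding}).

We do not compute the Plancherel densities, nor the remaining spectrum outside the discrete series range. When
\eqref{intro2} is infinite we obtain a dense subspace of the symmetry breaking operators, and not a description of
each of them.

Section~\ref{sec2} collects notation and estimates. Section~\ref{sec3} proves the independence of normal
derivatives, and Section~\ref{sec4} derives the results for totally real subgroups. General subgroups are treated
in Section~\ref{sec5}, and examples in Section~\ref{sec6}.

\section{Preliminaries for general theory}\label{sec2}

\subsection{Jordan triple systems and bounded symmetric domains}

Let $\fg=\fk\oplus\fp$ be a real reductive Lie algebra with Cartan involution $\vartheta$, extended antilinearly to
$\fg^\BC$. We assume that $z$ is an element of the center of $\fk$ with $\ad(z)^2=-1$ on $\fp$, and write
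$\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$ for the decomposition into the eigenspaces of $\ad(z)$ with eigenvalues
$\sqrt{-1}$, $0$, $-\sqrt{-1}$. \emph{Until Section~\ref{sec_fc}, each Lie group is the connected, simply connected
group with the indicated Lie algebra}, and a subalgebra is said to define a subgroup even if the corresponding
homomorphism is not injective. Representations of other connected groups are included by pull-back.

Fix an invariant symmetric bilinear form $\beta$ on $\fg$ for which $\fk\perp\fp$, and which is negative definite on $\fk$
and positive definite on $\fp$. We give $\fp^+$ the inner product $(x|y):=-\beta(x,\vartheta y)$, with norm $|x|$. For
$v\in\fp^+$ put $\xi_v:=v-\vartheta v\in\fp$ and $g_v:=\exp\xi_v\in G$. The map $v\mapsto\xi_v$ is an
$\BR$-linear bijection onto $\fp$, and $\xi_{\sqrt{-1}v}=[z,\xi_v]$. For $x,y\in\fp^+$ we set
\begin{alignat*}{2}
D(x,y)&:=-\ad([x,\vartheta y])|_{\fp^+}, &\qquad Q(x)y&:=\tfrac12D(x,y)x,\\
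B(x,y)&:=I-D(x,y)+Q(x)Q(y), & x^y&:=B(x,y)^{-1}(x-Q(x)y).
\end{alignat*}
The facts in the rest of this subsection are standard; see \cite{L} and \cite[Parts III and V]{FKKLR}.

Every abelian subspace of $\fp$ is contained in $\{\xi_v: v\in\bigoplus_j\BR e_j\}$ for some frame
$e_1,\dots,e_r$, that is, a maximal family of primitive tripotents with $Q(e_j)e_j=e_j$ and $D(e_i,e_j)=0$ for
$i\ne j$. A frame gives the orthogonal Peirce decomposition $\fp^+=\bigoplus_{0\le i\le j\le r}\fp^+_{ij}$, where
$D(e_l,e_l)$ acts on $\fp^+_{ij}$ by $\delta_{il}+\delta_{jl}$. We have
\begin{gather}\label{peirce}
D(x,e_l)=0\qquad\text{for }x\in\fp^+_{ij},\ l\notin\{i,j\}.
\end{gather}
For $v=\sum t_je_j$ with $t_j\in\BR$, let $|v|_\infty:=\max|t_j|$ and $\tanh v:=\sum(\tanh t_j)e_j$. Then
$|\cdot|_\infty$ is a $K$-invariant norm, and $G/K\simeq D:=\{x:|x|_\infty<1\}$. Each $g\in G$ acts holomorphically
on a neighborhood of the closure $\overline D$. The operator $B(x,y)$ is invertible if $|x|_\infty|y|_\infty<1$, and on
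this set it lifts continuously to $K^\BC$ with $B(0,0)=1$. Let $\kappa\colon G\times D\to K^\BC$ be the canonical cocycle.
With $a=\tanh v$ we have
\begin{gather}\label{transvection}
g_v.y=a+B(a,a)^{1/2}y^{-a},\qquad \kappa(g_v,y)=B(a,a)^{1/2}B(y,-a)^{-1}.
\end{gather}
Here $B(a,a)^{1/2}=\exp\big(\sum_j\log(\cosh t_j)[e_j,\vartheta e_j]\big)$ acts on $\fp^+_{ij}$ by
$(\cosh t_i\cosh t_j)^{-1}$, where $t_0:=0$.

We give $D$ the invariant Riemannian metric which equals $|\cdot|$ at $0$, and put $\ell(g):=\dist(0,g.0)$. Thus
$\ell(g_vk)=|v|$ for $k\in K$, $\ell(g^{-1})=\ell(g)$, and $\ell(gg')\le\ell(g)+\ell(g')$.

\subsection{Holomorphic discrete series representations}

Let $(\tau,V)$ be an irreducible unitary representation of $K$, extended holomorphically to $K^\BC$. We write
$\cO_\tau(D,V)$ for the space of $V$-valued holomorphic functions on $D$ with the action
\begin{gather*}
(\hat\tau(g^{-1})f)(y)=\tau(\kappa(g,y))^{-1}f(g.y).
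\end{gather*}
Let $\cP(\fp^+,V)$ be the space of polynomials, and $\cP_d(\fp^+,V)$, $\cP_{\le d}(\fp^+,V)$ the subspaces of those
homogeneous of degree $d$ and of degree at most $d$. An element $v\in\fp^+$ acts by the derivative $-\partial_v$,
the space $\fp^-$ raises the degree by one, and $z$ acts on $\cP_d(\fp^+,V)$ by $\rd\tau(z)-\sqrt{-1}\,d$.

If the kernel $\tau(B(x,y))$ is positive definite, it is the reproducing kernel of an irreducible unitary
representation $\cH_\tau(D,V)\subset\cO_\tau(D,V)$, also written $\cH(D,V)$. In it, the homogeneous components $f_d$ of
an element $f$ are orthogonal, and norm convergence implies locally uniform convergence. We will always assume that
\begin{gather}\label{allpoly}
\cH_\tau(D,V)\supset\cP(\fp^+,V)
\end{gather}
when we use this Hilbert space. Put $\phi_\tau(g):=\|\tau(\kappa(g,0))^{-1}\|$, a $K$-biinvariant function which we
regard also as a function on $D$. The representation belongs to the \emph{holomorphic discrete series} if
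$\phi_\tau$ is square integrable for the invariant measure on $D$. In that case $\|f\|_\tau^2$ is a constant multiple of
$\int_{G/K}|(\hat\tau(g^{-1})f)(0)|^2\rd g$. Hence \eqref{allpoly} holds, and
\begin{gather}\label{supnorm}
\|f\|_\tau\le C\sup_D|f|.
\end{gather}
Here and below, $C$ and $c$ denote positive constants which may change from line to line.

\begin{Lemma}\label{estimates}
There exists $A>0$ such that the following hold for $g\in G$, $y\in D$ and $a\in\overline D$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $|y^{-a}|\le C(1-|y|_\infty)^{-A}$.
\item[$(2)$] $\|\tau(\kappa(g,y))^{-1}\|\le Ce^{A\ell(g)}(1-|y|_\infty)^{-A}$.
\item[$(3)$] If $y$ stays in a compact subset of $D$, then $\|\tau(\kappa(g,y))^{-1}\|\le C\phi_\tau(g)$. If
$\ell(g')\le1$, then $\phi_\tau(g)\le C\phi_\tau(gg')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The polynomial $s\mapsto\Det B(sy,-a)$ has degree at most $2\dim\fp^+$, equals $1$ at $s=0$, and has no zero with
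$|s||y|_\infty<1$. Therefore $|\Det B(y,-a)|\ge(1-|y|_\infty)^{2\dim\fp^+}$, and we apply Cramer's rule.

(2) By \eqref{transvection}, $\|\tau(\kappa(g,0))^{\pm1}\|\le e^{C\ell(g)}$. If $y=g'.0$, then
$\kappa(g,y)^{-1}=\kappa(g',0)\kappa(gg',0)^{-1}$, and $1-|y|_\infty\le2e^{-c\ell(g')}$. The claim follows.

(3) For $g=g_vk$ we have $\kappa(g,y)^{-1}=k^{-1}B(ky,-a)B(a,a)^{-1/2}$ with $a=\tanh v$, and $B(ky,-a)$ stays in a
compact subset of $K^\BC$. This gives the first inequality. By the cocycle identity we get
$\phi_\tau(gg')\le C\phi_\tau(g)$ for $\ell(g')\le1$. Replacing $(g,g')$ by $(gg',g'^{-1})$ gives the second.
\end{proof}

\subsection{Reductive subgroups}

Let $\fg_1=\fk_1\oplus\fp_1$ be any $\vartheta$-stable subalgebra of $\fg$. We set
\begin{gather*}
E:=\{v\in\fp^+:\xi_v\in\fp_1\},\qquad \fp_1^+:=E+\sqrt{-1}E,\qquad \fp_2^+:=(\fp_1^+)^\perp\subset\fp^+.
\end{gather*}
These spaces are $K_1$-stable. We regard $\cP(\fp_2^+,V)$ as a subspace of $\cP(\fp^+,V)$ by means of the orthogonal
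projection. If $z\in\fg_1$, this is the notation of \cite[Section 3.1]{N1}. We say that $G_1$ is \emph{totally real}
if $E\cap\sqrt{-1}E=\{0\}$.

The orbit $X:=G_1.0=\tanh(E)\simeq G_1/K_1$ is a closed totally geodesic submanifold of $D$. We write
$\int_X\psi(g)\,\rd g$ for the integral of a right $K_1$-invariant function on $G_1$ against the Riemannian measure of
$X$, and fix $\delta>0$ with $\int_Xe^{-\delta\ell(g)}\rd g<\infty$. Since $g_v^{-1}=g_{-v}$ and $x\mapsto-x$ is an
isometry of $X$,
\begin{gather}\label{inversion}
\int_X\psi(g^{-1})\,\rd g=\int_X\psi(g)\,\rd g\qquad\text{if $\psi$ is $K_1$-biinvariant}.
\end{gather}
For a finite-dimensional unitary $K_1$-module $W$, let $C(X,W)$ be the space of continuous functions
$\varphi\colon G_1\to W$ with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K_1$, and let $L^2(X,W)$ be the corresponding
Hilbert space. The group $G_1$ acts on both by left translation.

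\begin{Lemma}\label{L2}
If $\cH_\tau(D,V)$ belongs to the holomorphic discrete series, then $\int_X\phi_\tau(g)^2\rd g<\infty$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{estimates}(3), $\phi_\tau(x)^2$ is at most a constant times the integral of $\phi_\tau^2$ over the ball
of radius $1$ in $D$ with center $x$. Integrate over $x\in X$. For each $y\in D$, the set of $x\in X$ with
$\dist(x,y)\le1$ lies in a ball of radius $2$ of the homogeneous space $X$, so its volume is bounded independently of
$y$. The result follows from Fubini's theorem.
\end{proof}

\begin{Lemma}\label{generation}
Assume \eqref{allpoly}. Then $\cP_{\le k}(\fp^+,V)\subset\rd\hat\tau(\cU(\fg_1^\BC))\cP_{\le k}(\fp_2^+,V)$ for every $k$.
\end{Lemma}

\begin{proof}
The adjoint of $\rd\hat\tau(\vartheta v)$ is $\pm\partial_v$, and the common kernel of the $\partial_v$, $v\in E$, is
$\cP(\fp_2^+,V)$. Therefore
$\cP_k(\fp^+,V)=\cP_k(\fp_2^+,V)+\sum_{v\in E}\rd\hat\tau(\vartheta v)\cP_{k-1}(\fp^+,V)$. Since
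$\vartheta v=v-\xi_v$, where $\xi_v\in\fg_1$ and $v$ lowers the degree, the lemma follows by induction on $k$.
\end{proof}

\section{Normal derivatives along totally real orbits}\label{sec3}

\subsection{Setting}

In Sections~\ref{sec3} and~\ref{sec4} we assume that $G_1$ is totally real, so that $\fp_1^+=E\otimes_\BR\BC$. Put
$W_j:=\cP_j(\fp_2^+,V)$, with a $K_1$-invariant inner product. For $f\in\cO_\tau(D,V)$ let $J_jf\in W_j$ be the part of
degree $j$ in the Taylor series of $f|_{\fp_2^+}$ at $0$. The $j$-th \emph{normal derivative} of $f$ is
\begin{gather*}
(\cF_j^*f)(g):=J_j(\hat\tau(g^{-1})f),\qquad g\in G_1.
\end{gather*}
Since $J_j$ commutes with $K_1$, this defines a $G_1$-intertwining operator $\cF_j^*\colon\cO_\tau(D,V)\to C(X,W_j)$.
By the Cauchy estimates, $|J_jf|\le C_j\sup_{|y|_\infty\le1/2}|f(y)|$.

For a germ $f$ of a $V$-valued holomorphic function at $0\in\fp^+$, put
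\begin{gather*}
\tilde f(u,y):=\tau(\kappa(g_u,y))^{-1}f(g_u.y),\qquad u\in E,\quad y\in\fp_2^+ .
\end{gather*}
For $f\in\cO_\tau(D,V)$, the part of $\tilde f(u,\cdot)$ of degree $j$ is $(\cF_j^*f)(g_u)$.

\begin{Lemma}\label{germs}
The map $f\mapsto\tilde f$ is a linear bijection from the holomorphic germs at $0\in\fp^+$ to the holomorphic germs at
$(0,0)\in\fp_1^+\times\fp_2^+$, and it preserves the order of vanishing. In particular, if $f\in\cO_\tau(D,V)$ and
$\cF_j^*f=0$ for all $j$, then $f=0$.
\end{Lemma}

\begin{proof}
Both $g_u.y$ and $\tau(\kappa(g_u,y))$ are real analytic in $u\in E$ and holomorphic in $y$. Hence they extend
holomorphically to a neighborhood of $(0,0)$ in $\fp_1^+\times\fp_2^+$. The differential of $(u,y)\mapsto g_u.y$ at
the origin is $(u,y)\mapsto u+y$, so this map is locally biholomorphic. The matrix $\tau(\kappa(g_u,y))$ is invertible.
This proves the first claim. If all $\cF_j^*f$ vanish, then $\tilde f$ vanishes for real $u$, and so identically.
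\end{proof}

\subsection{A polynomial vanishing at infinity}

The element $\xi_v$ generates the vector field $x\mapsto v-Q(x)v$ on $\fp^+$. Let $\Proj_1\colon\fp^+\to\fp_1^+$ be
the orthogonal projection. For $x\in\fp^+$ let $L_x$ be the $\BC$-linear endomorphism of $\fp_1^+$ determined by
\begin{gather*}
L_xv=\Proj_1(v-Q(x)v)\qquad\text{for }v\in E.
\end{gather*}
This definition is possible because $G_1$ is totally real. We set
\begin{gather*}
\Theta(x):=\Det L_x .
\end{gather*}
Then $\Theta$ is a holomorphic polynomial with $\Theta(0)=1$. It is $K_1$-invariant, since $L_{kx}=kL_xk^{-1}$ for
$k\in K_1$. For example, if $D$ is the unit disc and $X=(-1,1)$, then $\Theta(x)=1-x^2$.

\begin{Proposition}\label{decay}
There exists $\ve>0$ such that
\begin{gather*}
|\Theta(g.y)|\le C(1-|y|_\infty)^{-A}e^{-\ve\ell(g)},\qquad g\in G_1,\quad y\in D .
\end{gather*}
\end{Proposition}

\begin{proof}
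Take $\fa\subset E$ such that $\{\xi_v:v\in\fa\}$ is maximal abelian in $\fp_1$, and a frame with
$\fa\subset\bigoplus_j\BR e_j$. We write $v=\sum_jt_j(v)e_j$ for $v\in\fa$. By the Cartan decomposition of $G_1$ and the
$K_1$-invariance of $\Theta$, we may assume $g=g_v$ with $v\in\fa$. We may also assume $v\ne0$, because $\Theta$ is bounded on
$D$.

There are only finitely many subsets $I\subset\{1,\dots,r\}$. Hence there is $\ve>0$ such that, whenever the forms $t_j$
$(j\in I)$ span the dual space of $\fa$, we have $\max_{j\in I}|t_j(v')|\ge\ve|v'|$ for all $v'\in\fa$. For our $v$ let
\begin{gather*}
I:=\{j:|t_j(v)|<\ve|v|\}.
\end{gather*}
The forms $t_j$ $(j\in I)$ do not span, so there is a unit vector $u\in\fa$ with $t_j(u)=0$ for all $j\in I$. Put
$e:=\sum_{j\notin I}\sgn(t_j(v))e_j$, and let $\Pi$ be the orthogonal projection onto
$\bigoplus_{i,j\in I\cup\{0\}}\fp^+_{ij}$.

Let $x:=g_v.y$ and $a:=\tanh v$. By \eqref{transvection},
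\begin{gather*}
x-e-\Pi x=\sum_{j\notin I}\big(\tanh t_j(v)-\sgn t_j(v)\big)e_j+(1-\Pi)B(a,a)^{1/2}y^{-a}.
\end{gather*}
The sum is $O(e^{-2\ve|v|})$. Every Peirce space in the range of $1-\Pi$ has an index $j\notin I\cup\{0\}$, so the operator
$(1-\Pi)B(a,a)^{1/2}$ has norm at most $2e^{-\ve|v|}$. By Lemma~\ref{estimates}(1),
\begin{gather*}
|x-(e+\Pi x)|\le C(1-|y|_\infty)^{-A}e^{-\ve|v|}.
\end{gather*}
On the other hand $D(\Pi x,u)=0$ by \eqref{peirce}, and therefore $Q(e+\Pi x)u=Q(e)u=u$. Since $Q$ is Lipschitz on
bounded sets, we obtain
\begin{gather*}
|L_xu|\le|u-Q(x)u|\le C(1-|y|_\infty)^{-A}e^{-\ve|v|}.
\end{gather*}
Finally $|\Det L_x|\le\|L_x\|^{\dim\fp_1^+-1}|L_xu|$, and $\|L_x\|$ is bounded on $D$.
\end{proof}

Together with Lemma~\ref{estimates}(2), this gives, for $N\in\BZ_{\ge0}$, bounded $p\in\cO_\tau(D,V)$ and $g\in G_1$,
\begin{align}
\big|\big(\hat\tau(g^{-1})(\Theta^Np)\big)(y)\big|&\le C_N(1-|y|_\infty)^{-(N+1)A}e^{(A-N\ve)\ell(g)}\sup_D|p|,
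\label{est1}\\
\big|\cF_j^*(\Theta^Np)(g)\big|&\le C_{N,j}\,e^{(A-N\ve)\ell(g)}\sup_D|p|.\label{est2}
\end{align}
Next we produce a peak function, by the familiar device of choosing a farthest point.

\begin{Lemma}\label{peak}
There is an even function $F$, holomorphic in a neighborhood of $\overline D$, such that $F(0)=1$ and
$|F(x)|\le e^{-c|x|^2}$ for all $x\in X$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{decay}, the function $|\Theta(x)|^2(1+|x|^2)$ tends to $0$ at infinity on $X$. It equals $1$ at the
origin, so it attains a positive maximum at some $x_0\in X$. Put
\begin{gather*}
F_0(x):=\frac{\Theta(x)\,(1+(x|x_0))}{\Theta(x_0)\,(1+|x_0|^2)}.
\end{gather*}
Then $F_0(x_0)=1$. For $x\in X$, the choice of $x_0$ and the Cauchy--Schwarz inequality give
\begin{gather*}
|F_0(x)|^2\le\frac{|1+(x|x_0)|^2}{(1+|x|^2)(1+|x_0|^2)}\le1-\frac{|x-x_0|^2}{(1+|x|^2)(1+|x_0|^2)}
\le e^{-c|x-x_0|^2}.
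\end{gather*}
Take $g_0\in G_1$ with $g_0.0=x_0$. Since $g_0^{-1}$ is Lipschitz on $\overline D$, we have $|g_0.x-x_0|\ge c|x|$. As
$-X=X$, the function $F(x):=F_0(g_0.x)F_0(g_0.(-x))$ has the required properties.
\end{proof}

The evenness of $F$ is important. It removes the linear term of the phase, which would otherwise make the integrals of
$F^n$ oscillatory.

\subsection{Independence of normal derivatives}

\begin{Proposition}\label{key}
Let $k,N\in\BZ_{\ge0}$ and $b\ge0$ with $N\ve\ge A+b$. Let $\varphi_j\in C(X,W_j)$ $(0\le j\le k)$ satisfy
$\int_X|\varphi_j(g)|e^{-b\ell(g)}\rd g<\infty$. If
\begin{gather}\label{annihilate}
\sum_{j=0}^k\int_X\big(\cF_j^*(\Theta^Np)(g),\varphi_j(g)\big)\,\rd g=0
\end{gather}
for all $p\in\cP(\fp^+,V)$, then $\varphi_k(1)=0$.
\end{Proposition}

\begin{proof}
If $X$ is a point the claim is clear, so let $\nu:=\dim X\ge1$. By \eqref{est2}, the left-hand side of
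\eqref{annihilate} is bounded by $C\sup_D|p|$. The Taylor series of a function holomorphic near $\overline D$ converges
uniformly on $\overline D$. Hence \eqref{annihilate} holds for all such functions $p$.

Fix $w\in W_k$. By Lemma~\ref{germs} there is a germ $f_0$ with $\tilde f_0(u,y)=w(y)$. Let $q$ be the Taylor polynomial
of degree $3k$ of $\Theta^{-N}f_0$, and put $f:=\Theta^Nq$. Then $\tilde f(u,y)-w(y)$ vanishes to order at least $3k+1$ at the
origin. Thus, for $u\in E$ near $0$,
\begin{gather}\label{jets}
(\cF_i^*f)(g_u)=\delta_{ik}w+O(|u|^{2k+1}),\qquad0\le i\le k.
\end{gather}

Let $F$ be as in Lemma~\ref{peak}. We apply \eqref{annihilate} to $p=F^nq$ with $n\ge2k$. For $g\in G_1$ let $F_{n,i}(g)$
be the part of degree $i$ of the function $y\mapsto F(g.y)^n$ on $D\cap\fp_2^+$. Then
\begin{gather*}
\cF_j^*(F^nf)(g)=\sum_{i=0}^jF_{n,j-i}(g)\,(\cF_i^*f)(g),\qquad F_{n,0}(g)=F(g.0)^n.
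\end{gather*}
The functions $y\mapsto F(g.y)$ are bounded on $D$ uniformly in $g$, and hence so are their Taylor coefficients of
degree at most $k$. For $i\le k$, the polynomial $F_{n,i}(g)$ is a sum of $O(n^k)$ products of $n$ homogeneous
components of this function. In each product at least $n-k$ of the factors equal $F(g.0)$. Therefore
\begin{gather*}
|F_{n,i}(g)|\le Cn^k|F(g.0)|^{n-k}\le Cn^ke^{-cn|g.0|^2},\qquad0\le i\le k.
\end{gather*}
The only term of \eqref{annihilate} which involves $\cF_k^*f$ is
\begin{gather*}
I_n:=\int_XF(g.0)^n\big((\cF_k^*f)(g),\varphi_k(g)\big)\,\rd g.
\end{gather*}
Consequently
\begin{gather*}
|I_n|\le Cn^k\sum_{i<k}\sum_{j\le k}\int_Xe^{-cn|g.0|^2}\,|(\cF_i^*f)(g)|\,|\varphi_j(g)|\,\rd g .
\end{gather*}
All the products $|\cF_i^*f|\,|\varphi_j|$ with $i,j\le k$ are integrable by \eqref{est2}. So the complement of a
fixed neighborhood of $0\in X$ contributes an exponentially small amount, both here and in $I_n$. Near $0$ we use the
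coordinate $u\in E$, where $g.0=\tanh u$ and the measure is $\omega(u)\,\rd u$ with $\omega$ continuous and positive.
By \eqref{jets},
\begin{gather}\label{small}
|I_n|\le Cn^k\int_Ee^{-cn|u|^2}|u|^{2k+1}\rd u+O(e^{-cn})=O\big(n^{-(\nu+1)/2}\big).
\end{gather}

On the other hand, since $F$ is even, we have $F(\tanh u)=1-S(u)+O(|u|^4)$ with a complex-valued quadratic form $S$ on
$E$. Its real part is positive definite by Lemma~\ref{peak}. Substituting $u/\sqrt n$ for $u$ and using dominated
convergence, we get
\begin{gather*}
\lim_{n\to\infty}n^{\nu/2}I_n=\omega(0)\,(w,\varphi_k(1))\int_Ee^{-S(u)}\rd u.
\end{gather*}
The real and imaginary parts of $S$ can be diagonalized simultaneously, so the last integral is a product of non-zero
Gaussian integrals. By \eqref{small} we conclude that $(w,\varphi_k(1))=0$. Since $w$ was arbitrary,
$\varphi_k(1)=0$.
\end{proof}

\section{Intertwining operators for totally real subgroups}\label{sec4}

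\subsection{Integral expression of embedding operators}

By an \emph{admissible representation} $(\sigma,U)$ of $G_1$ we mean a continuous representation on a Hilbert space whose
restriction to $K_1$ is unitary, and is a direct sum of irreducible representations with finite multiplicities. We write
$U_{K_1}$ for its $(\fg_1,K_1)$-module of $K_1$-finite vectors and $U^\infty$ for its smooth vectors. Since $\|\sigma(g)\|$ is locally
bounded and submultiplicative, there is $b\ge0$ with $\|\sigma(g)\|\le Ce^{b\ell(g)}$. We fix an integer $N$ with
\begin{gather*}
N\ve\ge A+b+\delta .
\end{gather*}

Let $\cE$ be the span of the operators $(\cdot,w)_U\,p\colon U\to\cP(\fp^+,V)$, where $w\in U_{K_1}$ and
$p\in\cP(\fp^+,V)$. The group $K_1$ acts on $\cE$ by $\rK\mapsto\hat\tau(k)\rK\sigma(k)^{-1}$, and $\cE$ is a direct sum of
finite-dimensional irreducible modules. For $\rK\in\cE^{K_1}$ we define
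\begin{gather}\label{poincare}
\cF_\rK w:=\int_X\hat\tau(g)\big(\Theta^N\,\rK(\sigma(g)^{-1}w)\big)\,\rd g,\qquad w\in U.
\end{gather}
The integrand is right $K_1$-invariant, because $\Theta$ and $\rK$ are $K_1$-invariant. By \eqref{est1} the integral
converges locally uniformly on $D$, and
\begin{gather}\label{growth}
|(\cF_\rK w)(y)|\le C(1-|y|_\infty)^{-(N+1)A}\|w\|.
\end{gather}
By the invariance of the measure, $\cF_\rK\colon U\to\cO_\tau(D,V)$ is a continuous $G_1$-intertwining operator. The next
theorem shows that there are as many of these as possible.

\begin{Theorem}\label{embedding}
Let $G_1$ be totally real, $\tau$ any irreducible unitary representation of $K$, and $(\sigma,U)$ any admissible
representation of $G_1$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The map $\Hom_{G_1}(U,\cO_\tau(D,V))\to\prod_{j\ge0}\Hom_{K_1}(U,W_j)$, $\Phi\mapsto(J_j\Phi)_j$, is injective.
\item[$(2)$] For each $k$, the map $\cE^{K_1}\to\bigoplus_{j\le k}\Hom_{K_1}(U,W_j)$,
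$\rK\mapsto(J_j\cF_\rK)_{j\le k}$, is surjective.
\end{enumerate}
In particular, if $\bigoplus_j\Hom_{K_1}(U,W_j)$ is finite-dimensional, the map in $(1)$ is bijective, and every
intertwining operator is of the form \eqref{poincare}.
\end{Theorem}

\begin{proof}
(1) We have $\cF_j^*(\Phi w)(g)=J_j\Phi(\sigma(g)^{-1}w)$, so this follows from Lemma~\ref{germs}.

(2) The target is finite-dimensional, and the trace pairs it perfectly with $\bigoplus_{j\le k}\Hom_{K_1}(W_j,U)$. Suppose
that the map is not surjective. Then there are $\psi_j\in\Hom_{K_1}(W_j,U)$, not all zero, such that
\begin{gather}\label{trace}
\sum_{j\le k}\tr(J_j\cF_\rK\psi_j)=0\qquad\text{for all }\rK\in\cE^{K_1}.
\end{gather}
Decreasing $k$ if necessary, we assume $\psi_k\ne0$. For any $\rK\in\cE$ put
\begin{gather*}
\Lambda(\rK):=\sum_{j\le k}\int_X\tr\big(J_j\,\hat\tau(g^{-1})\,\Theta^N\rK\,\sigma(g)\,\psi_j\big)\,\rd g .
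\end{gather*}
The integrand is right $K_1$-invariant, and it is integrable by \eqref{est2}. The substitution $g\mapsto k'g$ with
$k'\in K_1$ shows that $\Lambda$ is a $K_1$-invariant functional on $\cE$. If $\rK\in\cE^{K_1}$, the integrand is
$K_1$-biinvariant, and by \eqref{inversion} the value $\Lambda(\rK)$ is the left-hand side of \eqref{trace}. An invariant
functional on a semisimple module which vanishes on the invariant vectors is zero. Thus $\Lambda=0$.

Now take $\rK=(\cdot,w)_U\,p$, and put $\varphi_j(g):=\psi_j^*\sigma(g)^*w$. Then $\varphi_j\in C(X,W_j)$,
$|\varphi_j|\le Ce^{b\ell}$, and
\begin{gather*}
0=\Lambda(\rK)=\sum_{j\le k}\int_X\big(\cF_j^*(\Theta^Np)(g),\varphi_j(g)\big)\,\rd g .
\end{gather*}
This holds for all polynomials $p$. Proposition~\ref{key}, with $b+\delta$ in place of $b$, gives $\psi_k^*w=0$. As $w$ is
an arbitrary element of the dense subspace $U_{K_1}$, we get $\psi_k=0$, a contradiction.
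\end{proof}

No positivity of $\tau$ is needed in this theorem. Thus for totally real subgroups there are no exceptional parameters, in
contrast with the poles found for subgroups of holomorphic type in \cite[Section 6]{N1}.

\subsection{Symmetry breaking operators}

In this subsection $\cH=\cH_\tau(D,V)$ belongs to the holomorphic discrete series. For $s\in\BZ_{\ge0}$ put
$\|f\|_{(s)}^2:=\sum_d(d+1)^{2s}\|f_d\|_\tau^2$. These are continuous norms on the space $\cH^\infty$ of smooth vectors for
$G$, because the degree operator is expressed by $\rd\hat\tau(z)$.

For a polynomial $f$ and any $f'\in\cO_\tau(D,V)$, put $\langle f,f'\rangle:=\sum_d\langle f_d,f'_d\rangle_\tau$, a finite
sum. This pairing is $\fg$-invariant, since $\fg$ changes degrees by at most one. Let $(\sigma,U)$ be admissible. Then so is
$\sigma^*(g):=\sigma(g^{-1})^*$, and $\sigma^*=\sigma$ on $K_1$. We form the operator $\cF_\rK$ for $\sigma^*$, and define
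$T_\rK\colon\cP(\fp^+,V)\to U$ by
\begin{gather*}
(T_\rK f,w)_U=\langle f,\cF_\rK w\rangle,\qquad\text{that is,}\qquad
T_\rK f=\int_X\sigma(g)\,(\Theta^N\rK)^*\,\hat\tau(g^{-1})f\,\rd g,
\end{gather*}
where $(\Theta^N\rK)^*\colon\cH\to U$ is the Hilbert space adjoint.

\begin{Proposition}\label{SBO}
Each $T_\rK$ is bounded for some norm $\|\cdot\|_{(s)}$, and extends to a continuous $G_1$-intertwining operator
$\cH^\infty\to U^\infty$. The restrictions of the $T_\rK$ $(\rK\in\cE^{K_1})$ to $\cP_{\le k}(\fp^+,V)$ form a space of
dimension at least $\dim\Hom_{K_1}(\cP_{\le k}(\fp_2^+,V),U)$.
\end{Proposition}

\begin{proof}
By \eqref{growth} and the Cauchy estimate on the set $|y|_\infty\le1-1/(d+2)$, the component of degree $d$ of $\cF_\rK w$
is bounded on $D$ by $C(d+1)^{(N+1)A}\|w\|$. By \eqref{supnorm} the same bound holds for its norm in $\cH$. Hence
$\|T_\rK f\|\le C\|f\|_{(s)}$ for $s\ge(N+1)A+1$, and $T_\rK$ extends continuously to $\cH^\infty$.

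Let $Y\in\fg_1$, and let $w$ be a smooth vector of $\sigma^*$. For polynomials $f$ we have
\begin{gather*}
(T_\rK\,\rd\hat\tau(Y)f,w)=-\langle f,\rd\hat\tau(Y)\cF_\rK w\rangle=-(T_\rK f,\rd\sigma^*(Y)w).
\end{gather*}
Polynomials are dense in $\cH^\infty$, so the outer terms are equal for all $f\in\cH^\infty$. It follows that
$(T_\rK\hat\tau(\exp tY)f,\sigma^*(\exp tY)w)$ does not depend on $t$. Therefore $T_\rK$ intertwines the $G_1$-action, and
consequently maps $\cH^\infty$ continuously into $U^\infty$.

If $T_\rK$ vanishes on $\cP_{\le k}(\fp^+,V)$, then the components of $\cF_\rK w$ of degree at most $k$ vanish for all $w$, and
so $J_j\cF_\rK=0$ for $j\le k$. The last assertion now follows from Theorem~\ref{embedding}(2).
\end{proof}

\subsection{Decomposition of the Hilbert space}

Now we only assume that $\cH=\cH_\tau(D,V)$ satisfies \eqref{allpoly}. Let $\cD$ be the $G_1$-invariant subspace of all
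$f\in\cH$ with $\cF_j^*f\in L^2(X,W_j)$ for every $j$. Let $\cH_\ac$ be its closure, and $\cH_\sing$ the orthogonal complement of
$\cH_\ac$.

\begin{Theorem}\label{unitary}
Let $G_1$ be totally real.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\cH_\ac$ is unitarily equivalent to $\hsum_{j\ge0}L^2(X,W_j)$.
\item[$(2)$] For any finite-dimensional unitary $K_1$-module $W$, every bounded intertwining operator
$L^2(X,W)\to\cH_\sing$ is zero.
\item[$(3)$] If $\int_X\phi_\tau(g)^2\rd g<\infty$, then $\cH_\sing=\{0\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $\cL_k:=\bigoplus_{j\le k}L^2(X,W_j)$. Let $R_k:=(\cF_0^*,\dots,\cF_k^*)$, defined on those $f\in\cH_\ac$ for which
it takes values in $\cL_k$. This operator commutes with $G_1$. It is densely defined, since its domain contains $\cD$. It is
closed, since convergence in $\cH$ implies locally uniform convergence of each $\cF_j^*f$.

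We claim that $R_k$ has dense range. Take $N$ with $N\ve\ge A+\delta$. Then $\Theta^N\cP(\fp^+,V)\subset\cD$ by
\eqref{est2}. The orthogonal complement of the range is $G_1$-invariant. If it is non-zero, then by convolution it contains a
non-zero element $(\varphi_0,\dots,\varphi_k)$ with continuous components. Let $\varphi_{k'}$ be the last non-zero component.
After a translation we may assume $\varphi_{k'}(1)\ne0$. The functions $|\varphi_j|e^{-\delta\ell}$ are integrable, so this
contradicts Proposition~\ref{key} for $k'$ and $b=\delta$.

Let $\cN_k:=\ker R_k$. The partial isometry in the polar decomposition of $R_k$ is then a unitary equivalence
$\cH_\ac\ominus\cN_k\simeq\cL_k$. The spaces $\cN_k$ decrease, and their intersection is zero by Lemma~\ref{germs}. With
$\cN_{-1}:=\cH_\ac$ and $\cH_j:=\cN_{j-1}\ominus\cN_j$, we thus have
\begin{gather*}
\cH_\ac=\hsum_{j\ge0}\cH_j,\qquad\bigoplus_{j\le k}\cH_j\simeq\bigoplus_{j\le k}L^2(X,W_j)\quad\text{for every }k.
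\end{gather*}
The group $G_1$ is the product of a connected semisimple group and a vector group, so it is of type~I \cite{HC}. Hence these
countably many representations are direct integrals over the unitary dual with respect to one measure. Each is determined up to
equivalence by its multiplicity function almost everywhere, and this function is additive for countable direct sums
\cite[Sections 8.6 and 18.7]{Di}. All partial sums of the two series of multiplicity functions agree, so their sums agree.

(2) Let $S\colon L^2(X,W)\to\cH$ be a bounded intertwining operator. It suffices to show that $S\varphi\in\cD$ for compactly
supported $\varphi\in C(X,W)$. The map $J_jS$ is bounded and $K_1$-equivariant, with values in a finite-dimensional space. So
it is given by a square integrable kernel, whose pointwise norm is a $K_1$-invariant function $\psi\in L^2(X)$. Thus
\begin{gather*}
|\cF_j^*(S\varphi)(g)|\le\int_X\psi(g^{-1}g'.0)\,|\varphi(g')|\,\rd g'.
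\end{gather*}
For fixed $g'$ we have $\int_X\psi(g^{-1}g'.0)^2\rd g=\|\psi\|_{L^2}^2$ by invariance and \eqref{inversion}. Minkowski's
inequality gives $\|\cF_j^*(S\varphi)\|_{L^2}\le\|\psi\|_{L^2}\|\varphi\|_{L^1}<\infty$.

(3) For a polynomial $p$, Lemma~\ref{estimates}(3) gives $|(\cF_j^*p)(g)|\le C\phi_\tau(g)$. Hence all polynomials belong to
$\cD$.
\end{proof}

\section{Branching laws for general reductive subgroups}\label{sec5}

\subsection{Reduction to the totally real case}

Let $\fg_1$ again be an arbitrary $\vartheta$-stable subalgebra. Put
\begin{gather*}
\fp_\rh:=\fp_1\cap[z,\fp_1],\qquad\fg_\rh:=[\fp_\rh,\fp_\rh]\oplus\fp_\rh .
\end{gather*}
Let $\fg_\rt$ be the orthogonal complement of $\fg_\rh$ in $\fg_1$, and let $\fg'$ be the centralizer of $\fg_\rh$ in $\fg$.

\begin{Lemma}\label{structure}
We have $\fg_1=\fg_\rh\oplus\fg_\rt$, a direct sum of $\vartheta$-stable ideals, where $\fg_\rh$ is semisimple and $\fg_\rt$ is
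totally real. Moreover $\fg_\rt\subset\fg'$, and $z=z_\rh+z'$ with $z_\rh\in\fg_\rh\cap\fk$ and $z'\in\fg'\cap\fk$.
\end{Lemma}

\begin{proof}
The space $\fp_\rh$ is stable under $\fk_1$ and $z$. Let $\fp_\rt$ be its orthogonal complement in $\fp_1$. For
$Y\in\fp_\rh$, $Y'\in\fp_\rt$ and $Z\in\fk_1$ we have $\beta([Y,Y'],Z)=\beta(Y',[Z,Y])=0$. Hence $[\fp_\rh,\fp_\rt]=0$. It
follows that $\fg_\rh$ is an ideal of $\fg_1$, and therefore $\fg_\rt$ is a complementary ideal, contained in $\fg'$. It is
totally real because $\fp_\rt\cap[z,\fp_\rt]\subset\fp_\rt\cap\fp_\rh=\{0\}$.

Let $z_\rh$ be the orthogonal projection of $z$ to $\fg_\rh$, and $z':=z-z_\rh$. Since $z$ normalizes $\fg_\rh$, we have
$[z',\fg_\rh]\subset\fg_\rh\cap\fg_\rh^\perp=\{0\}$, so $z'\in\fg'$. Finally $\fp_\rh=[z_\rh,\fp_\rh]$. Thus the reductive
algebra $\fg_\rh$ equals its derived algebra, and is semisimple.
\end{proof}

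Thus $G_1=G_\rh\times G_\rt$. Both $(\fg_\rh,z_\rh)$ and $(\fg',z')$ satisfy the assumptions of Section~\ref{sec2}; we write
$D_\rh\subset\fp_\rh^+$ and $D'\subset\fp'^+$ for their domains. They are orthogonal to each other, and $G_\rt$ is a totally real
subgroup of $G'$, with orbit $X_\rt$. Let $\fp_3^+$ be the orthogonal complement of $\fp_\rh^+\oplus\fp'^+$ in $\fp^+$, and let
$\fp_4^+:=\fp_2^+\cap\fp'^+$. Then $\fp_4^+$ is the space which plays the role of $\fp_2^+$ for the pair $(G',G_\rt)$, and
$\fp_2^+=\fp_3^+\oplus\fp_4^+$. The group $K_\rh$ acts trivially on $\fp_4^+$.

Assume \eqref{allpoly}. Decompose $\cP(\fp_3^+,V)=\bigoplus_iZ_i\boxtimes Z_i'$ into irreducible $K_\rh\times K'$-modules which
are orthogonal in $\cH_\tau(D,V)$, where $Z_i\boxtimes Z_i'$ consists of homogeneous polynomials of degree $d_i$. Then
\begin{gather}\label{Ktypes}
\cP(\fp_2^+,V)\simeq\bigoplus_iZ_i\boxtimes\cP(\fp_4^+,Z_i')\qquad\text{as graded $K_\rh\times K_\rt$-modules},
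\end{gather}
with the degree of the $i$-th summand shifted by $d_i$. The algebra $\fg_\rh\oplus\fg'$ contains $z$. So the known branching law
for such subalgebras (\cite{JV,Ma}, \cite[Section 8]{K2}; in this form \cite[Section 3.1]{N1}) gives
\begin{gather}\label{holomorphic}
\cH_\tau(D,V)|_{G_\rh\times G'}\simeq\hsum_i\cH(D_\rh,Z_i)\hboxtimes\cH(D',Z_i'),
\end{gather}
where $Z_i\boxtimes Z_i'$ corresponds to the constant functions in the $i$-th summand. By the eigenvalues of $z$, a
polynomial of degree $d$ in this summand corresponds to a polynomial of degree $d+d_i$ on $\fp^+$.

\begin{Lemma}\label{factors}
All the factors in \eqref{holomorphic} satisfy \eqref{allpoly}, and $\phi_{Z_i'}(g)\le C_i\phi_\tau(g)$ for $g\in G'$. If
$\cH_\tau(D,V)$ belongs to the holomorphic discrete series, then so do all the factors.
\end{Lemma}

\begin{proof}
We have $\dim\cP_d(\fp^+,V)=\sum_i\dim\cP_{d-d_i}(\fp_\rh^+\oplus\fp'^+,Z_i\boxtimes Z_i')$ for each $d$, so no polynomial can
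be missing from a summand. For $g\in G'$, the number $\phi_{Z_i'}(g)$ is the norm of the compression of $\hat\tau(g^{-1})$ to
$Z_i\boxtimes Z_i'$. The orthogonal projection onto this space depends only on the Taylor coefficients of degree $d_i$. Hence the
inequality follows from Lemma~\ref{estimates}(3) and the Cauchy estimates. The same inequality holds for $Z_i$ on $G_\rh$. The last
claim follows from Lemma~\ref{L2} applied to $G'$ and $G_\rh$.
\end{proof}

\subsection{Main theorems}

We apply Theorem~\ref{unitary} to the pair $(G',G_\rt)$ and to each $\cH(D',Z_i')$ in \eqref{holomorphic}. By \eqref{Ktypes} and
Lemmas~\ref{L2} and~\ref{factors}, we arrive at the branching law.

\begin{Theorem}\label{mainU}
Let $\fg_1$ be any $\vartheta$-stable subalgebra of $\fg$, and assume \eqref{allpoly}. Write
\begin{gather*}
\cP(\fp_2^+,V)\simeq\bigoplus m(W_\rh,W_\rt)\,W_\rh\boxtimes W_\rt,\qquad m(W_\rh,W_\rt)\in\BZ_{\ge0}\cup\{\infty\},
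\end{gather*}
for the irreducible decomposition under $K_1=K_\rh\times K_\rt$. Then
\begin{gather*}
\cH_\tau(D,V)|_{G_1}\simeq\Big(\hsum m(W_\rh,W_\rt)\,\cH(D_\rh,W_\rh)\hboxtimes L^2(X_\rt,W_\rt)\Big)\oplus\cH_\sing,
\end{gather*}
where $\cH_\sing$ receives no non-zero bounded $G_\rt$-intertwining operator from any $L^2(X_\rt,W)$. If
$\int_{X_\rt}\phi_\tau(g)^2\rd g<\infty$, then $\cH_\sing=\{0\}$. In particular $\cH_\sing=\{0\}$ for every holomorphic discrete
series representation.
\end{Theorem}

Next we consider smooth vectors. Let $\cH=\cH_\tau(D,V)$ belong to the holomorphic discrete series. We take as target
\begin{gather}\label{target}
U=\cH(D_\rh,W_\rh)\hboxtimes U_\rt,
\end{gather}
where the first factor is a holomorphic discrete series representation of $G_\rh$ and $U_\rt$ is any admissible representation of
$G_\rt$. By \eqref{holomorphic}, no other irreducible $\fg_\rh$-module can be a quotient of $\cP(\fp^+,V)$. The subspace of
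$U_{K_1}$ annihilated by $\fp_\rh^+$ is $U_0:=W_\rh\boxtimes(U_\rt)_{K_\rt}$.

\begin{Theorem}\label{mainS}
Let $\fg_1$ be any $\vartheta$-stable subalgebra of $\fg$, and let $\cH$ and $U$ be as above.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Restriction gives an isomorphism
$\Hom_{\fg_1,K_1}(\cP(\fp^+,V),U_{K_1})\xrightarrow{\ \sim\ }\Hom_{K_1}(\cP(\fp_2^+,V),U_0)$.
\item[$(2)$] For every $(\fg_1,K_1)$-homomorphism $\cP(\fp^+,V)\to U_{K_1}$ and every $k$, there is a continuous $G_1$-intertwining
operator $\cH^\infty\to U^\infty$ which agrees with it on $\cP_{\le k}(\fp^+,V)$.
\item[$(3)$] We have $\dim\Hom_{G_1}(\cH^\infty,U^\infty)=\dim\Hom_{K_1}(\cP(\fp_2^+,V),U_0)$ in $\BZ_{\ge0}\cup\{\infty\}$. If this
number is finite, every $(\fg_1,K_1)$-homomorphism extends continuously.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\cS_k\subset\cS_k'$ be the spaces of restrictions to $\cP_{\le k}(\fp^+,V)$ of the continuous operators and of the
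$(\fg_1,K_1)$-homomorphisms, respectively. The space $\fp_\rh^+\subset\fg_1^\BC\cap\fp_1^+$ annihilates $\cP(\fp_2^+,V)$, so every
$(\fg_1,K_1)$-homomorphism maps $\cP(\fp_2^+,V)$ into $U_0$. By Lemma~\ref{generation}, restriction gives an injection
\begin{gather}\label{injection}
\cS_k'\hookrightarrow\Hom_{K_1}(\cP_{\le k}(\fp_2^+,V),U_0).
\end{gather}
Let $m_k<\infty$ be the dimension of the right-hand side. We show that $\dim\cS_k\ge m_k$.

Take $i$ with $Z_i\simeq W_\rh$ and $d_i\le k$, and let $P_i$ be the projection onto the $i$-th summand of \eqref{holomorphic}. By
Lemma~\ref{factors}, Proposition~\ref{SBO} applies to $(G',G_\rt)$, $\cH(D',Z_i')$ and $U_\rt$, and gives operators $T_\rK$. Each is
bounded for some $\|\cdot\|_{(s)}$, and the degree on $D'$ is at most the degree on $D$. Hence
\begin{gather*}
(\mathrm{id}\otimes T_\rK)\circ P_i\colon\ \cH^\infty\longrightarrow U
\end{gather*}
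is bounded for $\|\cdot\|_{(s)}$. It intertwines the $G_1$-action, and so takes values in $U^\infty$. On the subspace
$Z_i\boxtimes\cP_{\le k-d_i}(\fp'^+,Z_i')$ of $\cP_{\le k}(\fp^+,V)$, these operators form a space of dimension at least
$\dim\Hom_{K_\rt}(\cP_{\le k-d_i}(\fp_4^+,Z_i'),U_\rt)$. They vanish on the other summands. Summing over $i$ and using
\eqref{Ktypes}, we get $\dim\cS_k\ge m_k$.

Therefore $\cS_k=\cS_k'$, which is (2), and \eqref{injection} is bijective. The latter shows that the map in (1) is injective. Given
a $K_1$-homomorphism $\cP(\fp_2^+,V)\to U_0$, its restrictions determine compatible elements of the spaces $\cS_k'$. Their union is a
$(\fg_1,K_1)$-homomorphism, and this proves (1). Finally, a continuous operator is determined by its values on polynomials. So the
dimension of the space of continuous operators is $\sup_km_k$, which gives (3).
\end{proof}

\subsection{Groups with finite center}\label{sec_fc}

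From now on groups are no longer assumed to be simply connected. Let $G$ be a connected semisimple group of Hermitian type with finite center,
$G_1$ a closed connected $\vartheta$-stable subgroup, and $\cH=\cH_\tau(D,V)$ a holomorphic discrete series representation of $G$. For an
irreducible admissible representation $\sigma$ of $G_1$ put
\begin{gather*}
m(\sigma):=\dim\Hom_{K_1}\big(\cP(\fp_2^+,V),\sigma_{K_1}^{\fp_\rh^+}\big)\in\BZ_{\ge0}\cup\{\infty\}.
\end{gather*}
Let $M$ be the centralizer in $K_1$ of a maximal abelian subspace of $\fp_\rt$. For the standard results used in the next proof, see
\cite{W}.

\begin{Corollary}\label{finite_center}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\dim\Hom_{G_1}(\cH^\infty,\sigma)=m(\sigma)$ for every irreducible Casselman--Wallach representation $\sigma$.
\item[$(2)$] $\cH|_{G_1}\simeq\int^\oplus_{\hat G_1}m(\sigma)\,\sigma\,\rd\mu(\sigma)$, where $\mu$ is the Plancherel measure of $G_1$.
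\item[$(3)$] $m(\sigma)<\infty$ for all $\sigma$ if and only if $\cP(\fp_2^+)^M=\BC$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) If $m(\sigma)=0$, there are no homomorphisms by Lemma~\ref{generation}. Otherwise write
$\sigma_{K_1}=\sigma_\rh\boxtimes\sigma_\rt$. The vectors of $\sigma_\rh$ annihilated by $\fp_\rh^+$ contain some $Z_i$, so $\sigma_\rh$ is
the Harish-Chandra module of $\cH(D_\rh,Z_i)$. Realize $\sigma_\rt$ on a Hilbert space $U_\rt$, and let $U$ be as in \eqref{target}. Then
$\sigma\simeq U^\infty$ by the Casselman--Wallach theorem, and Theorem~\ref{mainS} applies.

(2) The group $G_1$ is a quotient of $G_\rh\times G_\rt$ by a finite central subgroup. Each $\cH(D_\rh,Z_i)$ is an atom of the Plancherel
measure of $G_\rh$. By the Plancherel theorem for $G_\rt$, the representation $\sigma_\rt$ has multiplicity
$\dim\Hom_{K_\rt}(W_\rt,\sigma_\rt)$ in $L^2(X_\rt,W_\rt)$ almost everywhere. Now use Theorem~\ref{mainU}.

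(3) By the subquotient theorem for $G_\rt$ and Frobenius reciprocity, $m(\sigma)$ is at most the multiplicity of some $M$-type in
$\cP(\fp_2^+,V)$. Every $M$-type of $\cP(\fp_2^+,V)$ gives equality for some $\sigma$, because generic principal series of $G_\rt$ are
irreducible. The $M$-isotypic components are finitely generated torsion-free modules over $\cP(\fp_2^+)^M$. They are therefore all
finite-dimensional exactly when this ring is $\BC$.
\end{proof}

\section{Explicit calculation of branching laws}\label{sec6}

In the following examples $G_1$ is totally real. Thus it only remains to find $\fp_2^+$, and
$\fp^+\simeq\fp_1^\BC\oplus\fp_2^+$ as $K_1$-modules. We write $\cH_\lambda(D)$ for the representation with $\tau=\det^{-\lambda}$ when
$G$ is a symplectic group or its covering.

\subsection{Real forms and tensor products}

If $X$ is a real form of $D$, then $\fp_2^+=\{0\}$. Theorem~\ref{mainU} is then the known equivalence
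$\cH_\tau(D,V)|_{G_1}\simeq L^2(X,V)$ of \cite{Ho,OO,R,V}. Theorem~\ref{mainS} gives
\begin{gather*}
\Hom_{G_1}(\cH_\tau(D,V)^\infty,U^\infty)\simeq\Hom_{K_1}(V,U)
\end{gather*}
for every admissible $U$, and each of these operators is of the form $T_\rK$. In particular, let $\cH_\tau$ and $\cH_{\tau'}$ be holomorphic
discrete series representations of a group $G_0$. Take $G=G_0\times G_0$, with the complex structure reversed on the second factor. Then
\begin{gather*}
\Hom_{G_0}\big((\cH_\tau\hboxtimes\overline{\cH_{\tau'}})^\infty,U^\infty\big)\simeq\Hom_{K_0}(V\otimes\overline{V'},U).
\end{gather*}

\subsection{The pair $(\mathrm{Sp}(2,\BR),\mathrm{SL}(2,\BR))$}

Let $G_1=\mathrm{SL}(2,\BR)$ act on $\BR^4$ by the third symmetric power. We write $\BC_n$ for the character of $K_1$ of weight $n$, the roots
being $\pm2$. The invariant Hermitian form has alternating signs on the weights $3,1,-1,-3$. Hence, for a suitable orientation, the standard
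representation of $K=\mathrm U(2)$ restricts to $\BC_3\oplus\BC_{-1}$, and $\fp^+\simeq\BC_6\oplus\BC_2\oplus\BC_{-2}$. A root vector of $\fg_1$
maps the positive subspace non-trivially to the negative one, and also conversely. So $G_1$ is totally real, and $\fp_2^+\simeq\BC_6$.

In polar coordinates on $X$ we have $\phi_\tau^2=(\cosh3t\cosh t)^{-2\lambda}$, and the density of the measure is a multiple of $\sinh2t$. Thus
$\phi_\tau\in L^2(X)$ for $\lambda>1/4$. Condition \eqref{allpoly} holds for $\lambda>1/2$ \cite{FK}. Therefore, on the universal covering groups,
\begin{gather*}
\cH_\lambda(D)|_{G_1}\simeq\hsum_{k\ge0}L^2(X,\BC_{-2\lambda-6k})\qquad\text{for all }\lambda>\tfrac12 .
\end{gather*}
For an integer $\lambda\ge3$, $m(\sigma)$ is the number of $k\ge0$ such that $-2\lambda-6k$ is a weight of $\sigma$. It is infinite for the
irreducible even principal series and for the discrete series with negative even weights. It is zero for the discrete series with positive
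weights, and equals $\#\{k\ge0:\lambda+3k\le n\}$ for the representation of dimension $2n+1$.

\subsection{The pair $(\mathrm{Sp}(n(p+q),\BR),\mathrm{SO}_0(p,q)\times\mathrm{Sp}(n,\BR))$}

Let $p,q\ge1$. Under $K_1=\mathrm{SO}(p)\times\mathrm{SO}(q)\times\mathrm U(n)$ we have
$\fp^+\simeq S^2\big((\BC^p\otimes\BC^n)\oplus(\BC^q\otimes\BC^{n\vee})\big)$. The three summands $S^2\BC^n$, $S^2\BC^{n\vee}$ and
$\BC^p\otimes\BC^q$ of $\fp_1^\BC$ project injectively into the three terms of this symmetric square. Hence $G_1$ is totally real. Writing $S_0^2$
for the traceless part of $S^2$, we obtain
\begin{align*}
\fp_2^+\simeq{}&(S_0^2\BC^p\otimes S^2\BC^n)\oplus(\Lambda^2\BC^p\otimes\Lambda^2\BC^n)
\oplus(\BC^p\otimes\BC^q\otimes\mathfrak{sl}(n,\BC))\\
&\oplus(S_0^2\BC^q\otimes S^2\BC^{n\vee})\oplus(\Lambda^2\BC^q\otimes\Lambda^2\BC^{n\vee}).
\end{align*}
For $\lambda>n(p+q)$ the representation $\cH_\lambda(D)$ belongs to the holomorphic discrete series, and
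\begin{gather*}
\cH_\lambda(D)|_{G_1}\simeq\hsum_{j\ge0}L^2\big(X,\ \cP_j(\fp_2^+)\otimes{\det}_{\mathrm U(n)}^{-(p-q)\lambda}\big).
\end{gather*}

\end{document}
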